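\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bDelta}{\boldsymbol{\Delta}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
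\DeclareMathOperator{\re}{Re}

\title{Curved analogues of CR symmetry breaking operators\\ and a linear normal form for CR embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every differential symmetry breaking operator from the CR sphere $S^{2n+1}$ to a CR subsphere $S^{2m+1}$, $1\le m<n$, has a canonical curved analogue on all nondegenerate transversal CR embeddings. There is no restriction on the order, the weights or the bundles. The proof rests on a normal form for CR embeddings on which the parabolic isotropy group acts linearly. This normal form also identifies the space of all natural operators with a space of singular vectors in a branching problem. Finally, we attach to every CR embedding an ambient metric which is canonical to infinite order, and use it to construct CR versions of Juhl's families of all orders, with factorization identities.
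\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $S'\subset S$ be the standard embedding of CR spheres of dimensions $2m+1<2n+1$, let $G=\SU(n+1,1)$, and let $G'$ be the stabilizer of $S'$. A differential symmetry breaking operator is a $G'$-covariant differential operator from a homogeneous bundle over $S$ to a homogeneous bundle over $S'$. Such operators are dual to singular vectors in generalized Verma modules, \cite{KOSS,KP}. K\v{r}i\v{z}ka and Somberg \cite{KS} classified those defined on line bundles, for $m>2$; see also \cite{FW} for spherical principal series. One of their stated goals is the construction of covariant operators for CR geometries and their subgeometries. This article answers the question which that goal raises: which of the operators survive when $S'\subset S$ is replaced by an arbitrary CR embedding $N\subset M$?

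An invariant operator on a homogeneous model need not have a curved analogue. In even-dimensional conformal geometry the high powers of the Laplacian have none, \cite{Gr,GH}. The usual constructions in CR geometry meet a barrier of the same origin, because Fefferman's defining function \cite{F76} is determined to finite order only. Gover and Graham \cite{GG} passed this barrier for powers of the sub-Laplacian whose weights are not both nonnegative integers, and for all weights in dimension three. In that dimension Marugame \cite{Ma} recently found an ambient metric without ambiguity. For conformal submanifolds, curved operators were constructed by Juhl \cite{Ju} and then in \cite{GP,JO,CGK}. For CR submanifolds the closest work is that of Curry and Gover \cite{CG}, whose tractor calculus produces many invariant operators. To our knowledge, no general existence theorem for curved analogues of the operators of \cite{KS} was known.

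We show that there is no obstruction at all. Every flat operator, linear or multilinear, between any homogeneous bundles, has a canonical curved analogue (Theorem \ref{thm:existence}). We then describe all natural operators of CR embeddings, including those which vanish on the model. They correspond exactly to the singular vectors in a generalized Verma module tensored with an explicit symmetric algebra (Theorem \ref{thm:classification}). On densities we construct curved families of all orders which are polynomial in the weights and factor through extrinsic powers of the sub-Laplacian (Theorem \ref{thm:juhl}).

The reason behind these results is that the formal moduli space of CR embeddings is the quotient of a \emph{linear} representation of the parabolic subgroup $P'\subset G'$ (Theorem \ref{thm:normalform}). The isotropy group acts nonlinearly on the normal forms of Chern and Moser \cite{CM}. Fefferman's programme \cite{F79,BEG,Hi} and the jet isomorphism theorem of \cite{FG} deal with this by means of ambient curvature, at the price of nonlinear constraints and, in the CR case, of an order restriction or additional parameters. Like Fefferman, we normalize a defining function by a differential equation. The new point is the choice of equation. In place of the Monge--Amp\`ere equation, we require harmonicity \emph{in the directions normal to the submanifold}, in the Bochner coordinates \cite{Bo} of the defining function itself. The linearized equation is a Fischer division problem in the sense of \cite{Sh}, and it is never resonant. The Fischer decomposition in the normal variables is also a main tool of \cite{KS}. The induction on weights follows \cite{CM}, and the passage from an ambient metric to tangential operators follows \cite{GJMS}.

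The article is organized as follows. Section \ref{sec:setting} fixes the flat model, the bundles and the meaning of naturality. Section \ref{sec:normal} proves the normal form. Section \ref{sec:operators} contains the results on operators and some examples. Appendix \ref{app} recalls the facts on harmonic polynomials that we use.

Two limitations should be stated. The normal form is formal, which suffices for differential operators; we make no claim about its convergence. The method also needs positive codimension, and gives no intrinsic operators on $M$.

\section{CR embeddings and natural operators}
\label{sec:setting}

\subsection{The flat model}

Fix $1\le m<n$, put $r=n-m$, and choose signs $\epsilon_1,\dots,\epsilon_n$. On $V=\C^{n+2}$, with basis $e_0,\dots,e_{n+1}$, consider the Hermitian form $q=q'+q''$, where
\[
q'=Z^0\bar Z^{n+1}+Z^{n+1}\bar Z^0+\sum_{1\le i\le m}\epsilon_i|Z^i|^2,\qquad
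q''=\sum_{m<i\le n}\epsilon_i|Z^i|^2 .
\]
We take $q(Z,W)$ to be linear in $Z$. Let $V=V'\oplus V''$ and $Z=(Z',Z'')$ be the corresponding splitting, and let $\Box'$ and $\Box''$ be the Laplacians of $q'$ and $q''$. Thus $\Box''=\sum_{m<i\le n}\epsilon_i\partial_{Z^i}\partial_{\bar Z^i}$.

Let $G=\SU(q)$, let $G'$ and $P$ be the stabilizers of $V'$ and $o=\C e_0$, and put $P'=P\cap G'$. The flat model is the pair of quadrics $S'=G'/P'\subset S=G/P$ in $\mathbb{P}V$. These are spheres if all signs are positive. Gothic letters denote complexified Lie algebras. We write $L'$ for the Levi factor of $P'$, $\uu'$ for the nilradical of $\p'$, and $\bar\uu$, $\bar\uu'$ for the opposite nilradicals of $\p$, $\p'$.

Let $E$ and $F$ be finite-dimensional complex representations of $P$ and $P'$, not necessarily irreducible. Let $J(E)$ be the $P$-module of infinite jets at $o$ of sections of $G\times_PE$. Its elements are the formal holomorphic $\p$-equivariant $E$-valued functions at the identity of $\SL(V)$. Its continuous dual is the generalized Verma module $M^\g_\p(E^*)=U(\g)\otimes_{U(\p)}E^*$.

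A \emph{flat operator} of type $(E,F)$ is a $G'$-covariant differential operator $D$ from $G\times_PE$ to $G'\times_{P'}F$. Evaluation at $o$ identifies it with a $P'$-map $D_o\colon J(E)\to F$ of finite order, that is, with an element of $\Hom_{P'}(F^*,M^\g_\p(E^*))$. Every $\mathfrak{sl}(V')$-singular vector lies in a finite-dimensional $P'$-submodule. Hence the $\SU(V')$-covariant operators, in particular those of \cite{KS}, are components of flat operators.

\subsection{Bundles attached to a CR embedding}

By a \emph{CR embedding} we mean the following data: a complex manifold $X$ of dimension $n+1$, a smooth cooriented real hypersurface $M\subset X$, and a complex submanifold $Y\subset X$ of dimension $m+1$ transversal to $M$. The Levi forms of $M$ and $N=M\cap Y$ must be nondegenerate, with the same signatures as in the model.

We also fix an $(n+2)$-nd root of the canonical bundle, which always exists locally. Let $\tilde X$ be its total space without the zero section, and let $\tilde M,\tilde Y,\tilde N$ be the preimages of $M,Y,N$. The cone $\tilde X$ has an Euler field $\mathsf e$ and a tautological holomorphic volume form $\Omega$ of degree $n+2$. In the model these data are $V\setminus\{0\}$ and $dZ=dZ^0\wedge\dots\wedge dZ^{n+1}$. A function has \emph{degree} $(w,w')$ if $f(\lambda\zeta)=\lambda^w\bar\lambda^{w'}f(\zeta)$, where $w-w'\in\mathbb Z$. Such functions on $\tilde M$ form the space of densities $\E(w,w')$. Arbitrary complex weights are treated locally, by passing to coverings.

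A \emph{defining function} is a real function $\rho$ of degree $(1,1)$ on $\tilde X$ which vanishes simply on $\tilde M$ and is positive on the chosen side. Its complex Hessian $h_\rho$ is nondegenerate along $\tilde M$, and $h_\rho(\cdot,\mathsf e)=\partial\rho$. For a positive function $u$ on $X$, the Leibniz rule gives
\begin{equation}\label{eq:rescale}
h_{u\rho}=u\,h_\rho(A\,\cdot\,,A\,\cdot\,)\quad\text{along }\tilde M,\qquad A=1+u^{-1}\partial u\otimes\mathsf e,\qquad \det A=1 .
\end{equation}
So there are \emph{normalized} defining functions, meaning that $|\det h_\rho|=1$ on $\tilde M$ with respect to $\Omega$. Two of them differ by a factor which equals $1$ on $M$.

Let $\F$ be the manifold of volume preserving linear maps $b\colon V\to T^{1,0}_\zeta\tilde X$ with $be_0=\mathsf e$. These frames are $1$-jets at $e_0$ of $\C^*$-equivariant maps into $\tilde X$, so the stabilizer of $o$ in $\SL(V)$ acts on $\F$ by precomposition. In the model, $\F=\SL(V)$. The assignment $b\mapsto b(e_0^\perp)$ makes $\F$ a principal bundle over $\mathbb PT^*X$, whose group is the complexification of $P$.

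For normalized $\rho$, the frames over $M$ with $b^*h_\rho=q$ form a principal $P$-bundle $\G_\rho$. It lies over $\{(p,T^{1,0}_pM)\}\subset\mathbb PT^*X$. This submanifold is maximally totally real, because the Levi form is nondegenerate, \cite{We}. Hence $\G_\rho$ is maximally totally real in $\F$.

By \eqref{eq:rescale}, a change of normalized $\rho$ moves the frames by the group
\[
U_2=\{Z\mapsto Z+c\,q(Z,e_0)e_0:\ c\in\C\},
\]
the complexified centre of the unipotent radical of $P$. The union $\G$ of all $\G_\rho$ is therefore a principal $PU_2$-bundle over $M$. The frames in $\G|_N$ with $bV'=T^{1,0}\tilde Y$ form a principal $P'U_2$-bundle $\G'$ over $N$. The representations $E$ and $F$ extend to these groups, holomorphically along $U_2$. We let $E_M$ and $F_N$ be the associated bundles.

These are the usual bundles of CR geometry. For Fefferman's choice of $\rho$, the bundle $\G_\rho$ is the frame bundle of the standard tractor bundle, that is, the Cartan bundle, \cite{Ca}. Irreducible $E$ and $F$ give weighted tensor bundles built from $T^{1,0}M$, respectively from $T^{1,0}N$ and the normal bundle. The proofs below use only the definition just given.

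\subsection{Natural operators}

A \emph{chart} is a $\C^*$-equivariant local biholomorphism $B$ from $\tilde X$ to $V$ whose image contains $e_0$. It is \emph{unimodular} if $B^*dZ=\Omega$. A unimodular chart identifies $\F$ locally with $\SL(V)$. Let $u_B$ be the frame corresponding to the identity.

Suppose that $u_B\in\G_\rho$. A section $f$ of $E_M$ is an equivariant function on $\G_\rho$. Its Taylor series at $u_B$ has a unique formal holomorphic extension to $\F$. This extension is $\p$-equivariant, and in particular does not depend on $\rho$. Read in the chart, it is an element $B_*f\in J(E)$. The map $f\mapsto B_*f$ is an isomorphism on jets of each order, and
\begin{equation}\label{eq:transfer}
u_{AB}=u_BA^{-1},\qquad (AB)_*f=A\cdot B_*f\qquad (A\in P).
\end{equation}
A finite jet of $B_*f$ involves only a finite jet of $B$, so all of this applies to formal charts.

\begin{definition}
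A \emph{natural operator} of type $(E,F)$ assigns to every CR embedding a linear operator $\D\colon\Gamma(E_M)\to\Gamma(F_N)$ with the following property. For all unimodular charts with $u_B\in\G'$, the value $(\D f)(u_B)$ is given by one universal function, which is smooth in a finite jet of $(B(\tilde M),B(\tilde Y))$ at $e_0$ and linear in a finite jet of $B_*f$. We write $\Nat(E,F)$ for the space of natural operators. We call $\D$ a \emph{curved analogue} of a flat operator $D$ if it equals $D$ on the model.
\end{definition}

Natural operators are invariant under biholomorphisms. They include all universal expressions in the Tanaka--Webster calculus that are independent of the contact form. Since they depend on finite jets only, they also make sense for abstract integrable CR embeddings, which can be realized as above to any finite order at a point.

\section{A linear normal form}
\label{sec:normal}

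We normalize the defining function at a point $y\in Y$, which is allowed to move off $N$. This freedom is needed only in Section \ref{sec:juhl}. On a first reading one may take $y\in N$, $R=\C$ and $s=0$ throughout.

\subsection{Fischer division}

Let $R$ be the ring of smooth complex functions of $y$ on a small open subset of $Y$, modulo those vanishing to infinite order along $N$. Let $\m$ be the ideal of functions vanishing on $N$. By Borel's lemma, $R$ is $\m$-adically complete. Everything below holds equally for a fixed point $y\in N$, with $R=\C$ and $\m=0$.

Write $Z=Z^0(1,x)$ with $x=(z^1,\dots,z^n,t)$, and put $\A=R[[x,\bar x]]$. A formal function of degree $(w,w')$ at the line $o$ has the form $(Z^0)^w(\bar Z^0)^{w'}f$ with $f\in\A$, and we identify it with $f$. Then $\Box''$ becomes the Laplacian in $z''=(z^{m+1},\dots,z^n)$. For real $s\in\m$ put
\[
q_s=q+s|Z^0|^2=s+t+\bar t+\sum_{i=1}^n\epsilon_i|z^i|^2 .
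\]
Give $z,\bar z$ weight $1$, and give $t,\bar t$ and $\m$ weight $2$. Let $\A_k$ consist of the series of weight at least $k$. This filtration is complete and separated.

Let $I$ be the ideal generated by the coordinates $x$. For $j=1,2$, let $\pi_j$ be the projection onto $I^j\bar I^j$ which deletes all other monomials. Since $\Box''$ lowers the bidegree in $(x,\bar x)$ by $(1,1)$, we have
\begin{equation}\label{eq:pi}
\Box''\pi_2=\pi_1\Box'' .
\end{equation}

\begin{lemma}\label{lem:division}
\textup{(a)} The operator $\Lambda g=\pi_1\Box''(q_sg)$ commutes with conjugation and maps $I\bar I\cap\A_k$ bijectively onto itself for every $k$.

\textup{(b)} Let $\phi\in\A_4$. Every $f\in\A$ is congruent modulo $q_s+\phi$ to exactly one series annihilated by $\Box''$.
\end{lemma}

\begin{proof}
We have
\[
\Box''(q_sg)=\Box''(q''g)+(q_s-q'')\,\Box''g .
\]
Both terms preserve the filtration. The first preserves the degree in $(z'',\bar z'')$ and commutes with $\pi_1$. By \eqref{eq:fischer} it is diagonalizable with positive eigenvalues. The second term lowers the degree in $(z'',\bar z'')$ by two, and this degree is at most $k$ on $\A_k/\A_{k+1}$. Hence $g\mapsto\Box''(q_sg)$ and $\Lambda$ are triangular, with invertible diagonal, on the graded pieces of $\A$ and $I\bar I$ respectively. Completeness gives (a).

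The operator $g\mapsto\Box''(\phi g)$ raises the weight. So $g\mapsto\Box''((q_s+\phi)g)$ is a bijection of $\A$, which is (b).
\end{proof}

\subsection{Bochner charts}

In this section charts are formal, are centred at $y$ and have coefficients in $R$. They are required to send the fibre over $y$ to $o$, and the tangent space of $\tilde Y$ along this fibre to $V'$. Taylor expansion at $y$ in such a chart turns a smooth homogeneous function on $\tilde X$ into an element of $\A$. A \emph{formal defining function} is the expansion of a defining function, multiplied by a real series with positive constant term.

\begin{definition}
A \emph{Bochner chart} of a formal defining function $\rho$ is a chart $B$ such that
\[
\rho=(q_s+\phi)\circ B\qquad\text{with } s\in\m,\quad \phi\in I^2\bar I^2 .
\]
We call $\phi$ the \emph{remainder}. Note that $\phi\in\A_4$.
\end{definition}

\begin{lemma}\label{lem:bochner}
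\textup{(a)} Suppose that in some chart $\rho=q_s+\phi+\chi$, with real $\phi\in I^2\bar I^2$ and $\chi\in\A_{k+2}$, where $k\ge1$. Then $\rho$ has a Bochner chart whose remainder is congruent to $\phi+\pi_2\chi$ modulo $\A_{k+3}$. The change of chart alters each $\A_j$ only by terms in $\A_{j+k}$.

\textup{(b)} Every formal defining function has a Bochner chart.

\textup{(c)} Two Bochner charts of $\rho$ differ by a linear map $A$ over $R$ which preserves $o$, $V'$ and $V''$ and carries one form $q_s$ to the other. In particular, $A$ is unitary on $V''$ and $|\det A|=1$.
\end{lemma}

\begin{proof}
(a) Each monomial of $\chi-\pi_2\chi$ has degree at most one in $x$ or in $\bar x$. Therefore
\[
\chi-\pi_2\chi=\chi(0)+H+\bar H,
\]
where $H\in I\cap\A_{k+2}$ has degree at most one in $\bar x$. There is a choice only for monomials of bidegree $(1,1)$. Write $x'=(z^1,\dots,z^m,t)$. We put the monomials $z''\bar x'$ into $H$ and their conjugates into $\bar H$, and we divide the others equally.

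There is a unique holomorphic $V$-valued series $C$ of degree $(1,0)$ with
\[
H=q_s(C,Z)=C^0(\bar t+s)+\sum_{i=1}^n\epsilon_iC^i\bar z^i+C^{n+1}.
\]
It satisfies $C(0)=0$, $C^0\in\A_k$, $C^i\in\A_{k+1}$ and $C^{n+1}\in\A_{k+2}$. By our choice, the $V''$-component of $C$ has no term linear in $x'$. Thus $Z\mapsto Z+C$ is an admissible change of chart, and it alters $\A_j$ by terms in $\A_{j+k}$. With $s^+=s+\chi(0)$ we have
\[
q_{s^+}(Z+C)\equiv q_s(Z)+\chi(0)+H+\bar H\pmod{\A_{2k+2}} .
\]
As $2k+2\ge k+3$, in the new chart $\rho=q_{s^+}+(\phi+\pi_2\chi)+\chi^+$ with $\chi^+\in\A_{k+3}$. Now iterate. The process converges by completeness.

(b) In holomorphic coordinates centred at $y$, write $\rho=s+t+\bar t+h+O(3)$. Here $t$ collects the holomorphic terms of degrees one and two, and $h$ is a Hermitian form. By transversality, $dt\ne0$ on $T_yY$. At points of $N$, the restrictions of $h$ to $\ker dt$ and to $\ker dt\cap T_yY$ are the two Levi forms. So we can complete $t$ by linear coordinates $z$, depending smoothly on $y$, such that $h=\sum\epsilon_i|z^i|^2$ on $\ker dt$ and $T_yY=\{z''=0\}$. Then $\rho\in q_s+\A_3$, and (a) applies with $k=1$ and $\phi=0$.

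(c) Let $\zeta$ lie over $y$, and regard $\rho$ as a series in independent holomorphic and antiholomorphic variables. Since $\phi\in\bar I^2$, we have
\[
\partial_{\bar v}\rho(\,\cdot\,,\bar\zeta)=q_s\bigl(B(\,\cdot\,),dB_\zeta v\bigr)\qquad(v\in T^{1,0}_\zeta\tilde X).
\]
Differentiation gives $h_\rho=dB_\zeta^*q_s$ at $\zeta$. Let $B_1$ be a second Bochner chart, with constant $s_1$, and put $A=d(B_1)_\zeta\, dB_\zeta^{-1}$. The two identities show that $A^*q_{s_1}=q_s$ and then that $B_1=AB$. The map $A$ preserves $o$ and $V'$, hence also the orthogonal complement $V''$. Finally, $\det q_s$ is independent of $s$.
\end{proof}

By (c), the operator $\Box''$ is the same in all Bochner charts of $\rho$. This is the source of linearity in what follows.

\subsection{The normal defining function}

\begin{theorem}\label{thm:defining}
There is a unique formal defining function $\rho_y$ which has a unimodular Bochner chart whose remainder satisfies $\Box''\phi=0$.
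\end{theorem}

\begin{proof}
Call $\rho$ \emph{harmonic} if $\Box''\phi=0$ in its Bochner charts. If $v\in R[[x]]$ is a unit and $B$ is a Bochner chart of $\rho$, then $vB$ is a Bochner chart of $|v|^2\rho$ with the same remainder, and $(vB)^*dZ=v^{n+2}B^*dZ$. So a suitable $v$ makes the chart unimodular, and by Lemma \ref{lem:bochner}(c) this determines $|v|^2$. It remains to show that a harmonic $\rho$ exists and is unique up to such factors.

Let $\rho=q_s+\phi$ in a Bochner chart, and let $g\in I\bar I\cap\A_k$ be real, with $k\ge2$. Apply Lemma \ref{lem:bochner}(a) to $(1+g)\rho$, with $\chi=g\rho\equiv q_sg$ modulo $\A_{k+4}$. In view of \eqref{eq:pi}, the remainder $\phi^+$ of $(1+g)\rho$ satisfies
\begin{equation}\label{eq:step}
\Box''\phi^+\equiv\Box''\phi+\Lambda g\pmod{\A_{k+1}} .
\end{equation}

For existence, suppose that $\Box''\phi\in\A_k$. This holds for $k=2$. Since $\Box''\phi\in I\bar I$, Lemma \ref{lem:division}(a) provides a real $g\in I\bar I\cap\A_k$ with $\Lambda g=-\Box''\phi$. Then $\Box''\phi^+\in\A_{k+1}$. As $k\to\infty$, the defining functions and their charts converge, and the limit is harmonic.

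For uniqueness, let $\rho$ and $u\rho$ be harmonic. With $v=u(x,0)/\sqrt{u(0,0)}$ we have $u=|v|^2(1+g)$, where $g\in I\bar I$. Then $(1+g)\rho$ is harmonic too. If $g\in\A_k$, then \eqref{eq:step} gives $\Lambda g\in\A_{k+1}$, and so $g\in\A_{k+1}$ by Lemma \ref{lem:division}(a). Hence $g=0$.
\end{proof}

Each weight is settled after finitely many algebraic steps. So any finite jet of $\rho_y$, or of a chart constructed above, depends smoothly on a finite jet of $(M,Y)$. By uniqueness, the solution over $R$ specializes at each $p\in N$ to the solution for the fixed point $p$.

Now take $R=\C$ and define the real vector space $\NN=\NN_1\oplus\NN_2$, where
\begin{align*}
\NN_1&=\{\phi\in I^2\bar I^2 \text{ real of degree }(1,1):\ \Box''\phi=0\},\\
\NN_2&=\{\psi=\psi(Z')\in I^2\otimes V''\text{ holomorphic of degree }(1,0)\}.
\end{align*}
An element $A\in P'$ preserves $I$ and commutes with $\Box''$. Therefore
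\begin{equation}\label{eq:action}
A\cdot(\phi,\psi)=(\phi\circ A^{-1},\,A\psi\circ A^{-1})
\end{equation}
is a linear representation of $P'$ on $\NN$.

\begin{theorem}\label{thm:normalform}
At each $p\in N$ there is a formal unimodular chart $B$ in which $q+\phi$ is a defining function of $\tilde M$ and $\tilde Y=\{Z''=\psi(Z')\}$, with $(\phi,\psi)\in\NN$. These \emph{normal charts} form a single orbit of $P'$, and the chart $AB$ has normal form $A\cdot(\phi,\psi)$. Every element of $\NN$ is the normal form of a formal CR embedding. Thus the formal equivalence classes of pointed CR embeddings are the orbits of the linear action \eqref{eq:action}.
\end{theorem}

\begin{proof}
A submanifold tangent to $V'$ along $o$ is the graph of a unique $\psi\in\NN_2$. So by Theorem \ref{thm:defining} the normal charts are exactly the unimodular Bochner charts of $\rho_p$. By Lemma \ref{lem:bochner}(c), two of them differ by an element of $P'$, and every element of $P'$ occurs. The identity is a normal chart for the formal pair defined by any $(\phi,\psi)\in\NN$. Formal equivalences lift to the cones and carry normal charts to normal charts.
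\end{proof}

\section{Curved symmetry breaking operators}
\label{sec:operators}

We first transfer flat operators through normal charts, and then describe all natural operators. After that we use the points of $Y$ off $N$ to construct families on densities.

\subsection{Existence and classification}

\begin{lemma}\label{lem:frames}
The frames $u_B$ of the normal charts form a smooth principal $P'$-subbundle of $\G'$.
\end{lemma}

\begin{proof}
In a normal chart, the Hessian of $\rho_p=q+\phi$ differs from $q$ by a matrix with entries in $I\bar I$. Hence $u\rho_p$ is normalized for some $u\in1+I\bar I$. By \eqref{eq:rescale}, its Hessian over $p$ is still $q$. Only a finite jet is involved, so the same holds for a smooth normalized defining function. Thus $u_B\in\G'$. Theorem \ref{thm:defining} over $R$ gives normal charts which depend smoothly on $p$. The assertion now follows from Theorem \ref{thm:normalform} and \eqref{eq:transfer}.
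\end{proof}

\begin{theorem}\label{thm:existence}
Every flat operator $D$, of any type $(E,F)$, has a curved analogue $\D$ of the same order. It is given by
\begin{equation}\label{eq:lift}
(\D f)(u_B)=D_o(B_*f),
\end{equation}
where $B$ is any normal chart. The same holds for multilinear flat operators.
\end{theorem}

\begin{proof}
For $A\in P'$, formula \eqref{eq:transfer} gives
\[
D_o((AB)_*f)=D_o(A\cdot B_*f)=A\cdot D_o(B_*f).
\]
By Lemma \ref{lem:frames}, formula \eqref{eq:lift} therefore defines a smooth section of $F_N$. The operator is natural, because finite jets of normal charts depend smoothly on finite jets of $(M,Y)$. It has the same order as $D$, because $B_*$ is an isomorphism on jets of each order. On the model the normal charts are the elements of $G'$, so $\D=D$ there. In the multilinear case, apply $B_*$ to each argument.
\end{proof}

Let $\K$ be the space of complex-valued $\mathbb R$-linear functionals on $\NN$ which depend on finitely many coefficients. Its $P'$-module structure extends to a $\g'$-module structure, as follows. By Lemma \ref{lem:division}(a) and \eqref{eq:pi},
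\[
\NN_1\otimes\C\simeq\A/(q\A+\ker\pi_2).
\]
Here $\A$ consists of the series of degree $(1,1)$. The subspace $\ker\pi_2$ is spanned by the series which are linear in $Z$ or in $\bar Z$, so the quotient is a $\g$-module. Similarly, $\NN_2$ is the quotient of the $\g'$-module of all holomorphic $V''$-valued series of degree $(1,0)$ in $Z'$ by $\Hom(V',V'')$.

\begin{theorem}\label{thm:classification}
Evaluation in normal charts is an isomorphism of finite-dimensional spaces
\begin{equation}\label{eq:classification}
\Nat(E,F)\simeq\bigoplus_{j\ge0}\Hom_{P'}\bigl(F^*,\,S^j\K\otimes M^\g_\p(E^*)\bigr).
\end{equation}
Restriction to the flat model is the projection onto the summand $j=0$.
\end{theorem}

\begin{proof}
A finite jet of an element of $\NN$ is realized by an actual CR embedding, and a finite jet of a normal chart by an actual unimodular chart. So a natural operator $\D$ defines a smooth map $\Phi\colon\NN\to\Hom(J(E),F)$, involving finite jets only, such that
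\[
(\D f)(u_B)=\Phi(\phi,\psi)\,B_*f
\]
in normal charts. By Theorem \ref{thm:normalform} and \eqref{eq:transfer}, $\Phi$ is $P'$-equivariant and determines $\D$. Conversely, the proof of Theorem \ref{thm:existence} shows that every such equivariant $\Phi$ defines a natural operator.

The dilation $\operatorname{diag}(e^\tau,1,\dots,1,e^{-\tau})\in P'$ multiplies the weight $k$ terms of $\phi$ by $e^{(k-2)\tau}$ and those of $\psi$ by $e^{(k-1)\tau}$. It thus contracts $\NN$ as $\tau\to-\infty$. Taylor remainders of $\Phi$ at $0$ are again equivariant under dilations. A remainder of sufficiently high order decays along the orbits faster than equivariance allows, and so it vanishes. Hence $\Phi$ is a polynomial.

Since the action \eqref{eq:action} is linear, each homogeneous component of $\Phi$ is equivariant. This gives \eqref{eq:classification}, and $\Phi(0)$ is the flat operator. The generator of the dilations has finite-dimensional generalized eigenspaces on $S(\K)\otimes M^\g_\p(E^*)$, so the sum is finite-dimensional.
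\end{proof}

For irreducible $F$, the right side of \eqref{eq:classification} is a space of $\g'$-singular vectors. The curved classification is thereby a branching problem. On densities it has a closed answer for generic weights. Let $\C_{w,w'}$ be the character of $P$ which induces $\E(w,w')$.

\begin{corollary}
Let $F_0$ be an irreducible representation of $L'$. For all $(w,w')$,
\[
\dim\Nat(\C_{w,w'},F_0\otimes\C_{w,w'})\ \ge\ \dim\Hom_{L'}\bigl(F_0^*,\,S(\K)\otimes S(\bar\uu/\bar\uu')\bigr).
\]
Equality holds outside finitely many lines in the $(w,w')$-plane.
\end{corollary}

\begin{proof}
The module $T=S(\K)\otimes M^\g_\p(\C_{w,w'}^*)$ is free over $U(\bar\uu')$. Its $\bar\uu'$-coinvariants are $S(\K)\otimes S(\bar\uu/\bar\uu')\otimes\C^*_{w,w'}$. So $T$ is filtered by the generalized Verma modules of $\g'$ induced from the constituents of this space. Grade $T$ by depth, using the dilations. Let $d$ be the depth of $F_0^*\otimes\C^*_{w,w'}$, and let $c$ be the eigenvalue of the Casimir operator of $\mathfrak{sl}(V')$ on the corresponding Verma module.

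Only finitely many constituents have depth less than $d$. For each of them, the difference between its Casimir eigenvalue and $c$ is an affine function of $(w,w')$. This function is not constant. Indeed, along $w=w'$ the inducing weight is a multiple of the highest root, so the slope is a nonzero multiple of the difference of depths.

Off the resulting lines, $c$ does not occur in the submodule $T_0$ generated by the vectors of depth less than $d$. Singular vectors of the required type then inject into $T/T_0$, whose part of depth $d$ consists of the coinvariants of that depth. Conversely, the generalized $c$-eigenspace of $T$ has no vectors of depth less than $d$, so its vectors of depth $d$ are singular. This proves equality. The singular vectors form the kernel of a matrix which is polynomial in $(w,w')$, so the inequality follows by semicontinuity.
\end{proof}

\subsection{The extrinsic ambient metric and CR Juhl families}
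\label{sec:juhl}

We now use Theorem \ref{thm:defining} over $R$. All objects on $Y$ are understood modulo terms vanishing to infinite order along $N$. The local constructions agree on overlaps by uniqueness.

For $\zeta\in\tilde Y$ over $y$, put
\[
\brho(\zeta)=\rho_y(\zeta).
\]
This is a canonical defining function of $\tilde N\subset\tilde Y$. Hence $\partial\bar\partial\brho$ is an indefinite K\"ahler metric near $\tilde N$ which is \emph{canonical to infinite order}. By contrast, Fefferman's intrinsic defining function of $N$ is determined only modulo terms of order $m+3$.

Let $\nu$ be the normal bundle of $\tilde Y$ in $\tilde X$. We let $\lambda\in\C^*$ act on it by $\lambda^{-1}$ times the tangent map of the scaling, so that $\nu$ descends to a holomorphic bundle on $Y$. A Bochner chart $B_y$ of $\rho_y$ identifies $\nu_y$ with $V''$. By Lemma \ref{lem:bochner}(c), $q''$ defines a Hermitian metric on $\nu$.

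Let $\HH_{a,b}(\nu)$ be the bundle of harmonic polynomials of bidegree $(a,b)$ on $\nu$, with the Chern connection $\nabla$. On its homogeneous sections over $\tilde Y$, the Laplacian
\[
\bDelta=\brho^{i\bar j}\nabla_i\nabla_{\bar j}
\]
lowers the degree by $(1,1)$. Let $\E^{a,b}_N(\mu,\mu')$ be the space of its sections of degree $(\mu,\mu')$ over $\tilde N$.

Given $f\in\E(w,w')$, extend it homogeneously to $\tilde X$ and expand the extension at $y$ in the chart $B_y$. By Lemma \ref{lem:division}(b), there is a unique series $f_y$ with
\[
f_y\equiv f\pmod{\rho_y},\qquad \Box''f_y=0 .
\]
It depends neither on the extension nor on the chart. Let $f_{a,b}(\zeta)$ be the part of bidegree $(a,b)$ of the series $Z''\mapsto f_y(B_y(\zeta)+Z'')$. Then $f_{a,b}$ is a section of $\HH_{a,b}(\nu)$ of degree $(w-a,w'-b)$ over $\tilde Y$. For integers $\ell,a,b\ge0$ define
\begin{equation}\label{eq:juhl}
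D_\ell^{a,b}\colon\E(w,w')\to\E_N^{a,b}(w-a-\ell,w'-b-\ell),\qquad D_\ell^{a,b}f=\bDelta^\ell f_{a,b}\big|_{\tilde N}.
\end{equation}

\begin{theorem}\label{thm:juhl}
\textup{(a)} The operators $D_\ell^{a,b}$ are natural, and in local trivializations their coefficients are polynomials in $(w,w')$. If $\HH_{a,b}\ne0$, they are nonzero on the flat model for every $(w,w')$.

\textup{(b)} If $j=m+1+\mu+\mu'$ is a positive integer, then $\bDelta^j$ induces a differential operator
\[
P_j\colon\E_N^{a,b}(\mu,\mu')\to\E_N^{a,b}(\mu-j,\mu'-j),
\]
determined by the embedding. On the model it is the covariant $j$-th power of the sub-Laplacian.

\textup{(c)} For $1\le j\le\ell$ and $w+w'=a+b+2\ell-j-m-1$, we have on every CR embedding
\[
D_\ell^{a,b}=P_j\circ D_{\ell-j}^{a,b}.
\]
\end{theorem}

\begin{proof}
(a) The construction involves no choices. Formula \eqref{eq:juhl} uses $\brho$, the metric of $\nu$ and $f_{a,b}$ only modulo a fixed power of $\m$, so it involves finitely many steps of the inductions in Section \ref{sec:normal}. This gives naturality.

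The weights enter $f_{a,b}$ only through the passage from a fixed fibre coordinate to that of $B_y$. This multiplies $f$ by $v^w\bar v^{w'}$ for a unit $v\in R[[x]]$. The constant term of this factor cancels on evaluation at $\zeta$, and the remaining Taylor coefficients are polynomial in $(w,w')$. The coefficients of $\bDelta$ on homogeneous sections are polynomial in the degrees as well.

On the model, the linear unimodular maps which preserve $V'$, send $y$ to $o$ and carry $q$ to some $q_s$ are Bochner charts with $\phi=0$. Hence $\rho_y=q$, $\brho=q'$ and $\bDelta=\Box'$. For $0\ne H\in\HH_{a,b}$, the function
\[
f=|Z^1|^{2\ell}H(Z'')\,(Z^0)^{w-a-\ell}(\bar Z^0)^{w'-b-\ell}
\]
is annihilated by $\Box''$. Therefore $D_\ell^{a,b}f=\pm(\ell!)^2H$ at $e_0$.

(b) By homogeneity, $\brho^{i\bar j}\brho_{\bar j}$ is the Euler field. The connection is pulled back from $Y$. So for a section $g$ of degree $(\kappa,\kappa')$,
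\[
\bDelta(\brho g)=\brho\,\bDelta g+(m+2+\kappa+\kappa')g .
\]
If $\brho g$ has degree $(\mu,\mu')$, iteration gives
\begin{equation}\label{eq:sl2}
\bDelta^j(\brho g)=\brho\,\bDelta^jg+j(m+1+\mu+\mu'-j)\,\bDelta^{j-1}g .
\end{equation}
For $j=m+1+\mu+\mu'$, the restriction of $\bDelta^j$ to $\tilde N$ thus depends only on the restriction of its argument. On the model this is the ambient description of the powers of the sub-Laplacian, \cite{GG}.

(c) The section $\bDelta^{\ell-j}f_{a,b}$ has degree $(\mu,\mu')=(w-a-\ell+j,\,w'-b-\ell+j)$. The hypothesis says that $m+1+\mu+\mu'=j$, so (b) applies to it.
\end{proof}

\subsection{Examples}

\noindent(1) \emph{The flat families.} On the model, expand any homogeneous extension of $f$ in $Z''$ as $\sum (q'')^kf_{k,a,b}$, where $f_{k,a,b}$ is harmonic of bidegree $(a,b)$ in $Z''$. Since $q''\equiv-q'$ modulo $q$, we have $f_{a,b}=\sum_k(-q')^kf_{k,a,b}$. With $d=w+w'-a-b$, formula \eqref{eq:sl2} gives
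\[
D_\ell^{a,b}f=\sum_{k=0}^\ell(-1)^k\frac{\ell!}{(\ell-k)!}\prod_{i=0}^{k-1}(m+1+d-\ell-i)\;(\Box')^{\ell-k}f_{k,a,b}\Big|_{q'=0}.
\]
For $m>2$ these are, up to scale, the operators of the series $\mathcal V_{0,0,a+\ell,b+\ell}$ of \cite{KS}, in which each type $\HH_{a,b}$ occurs once. For instance, if $r=\ell=1$ and $b=0$, then the normal Laplacian appears with the coefficient $-(w+w'+n-1-a)/(a+1)$, as in the codimension one examples of \cite{KS}. The remaining series of that classification have curved analogues by Theorem \ref{thm:existence}.

\medskip
\noindent(2) \emph{The flat branching law.} Lemma \ref{lem:division}(b), with $s=0$ and $\phi=0$, identifies $J(\C_{w,w'})$ equivariantly with the kernel of $\Box''$. Let $M_1(\mu)$ and $M_2(\mu')$ be the duals of the modules of holomorphic and antiholomorphic series in $Z'$ of degrees $(\mu,0)$ and $(0,\mu')$. They are scalar generalized Verma modules for two maximal parabolic subalgebras of $\mathfrak{sl}(V')$. For all weights we get an isomorphism of $\mathfrak{sl}(V')$-modules, and not only of their classes in the Grothendieck group:
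\[
M^\g_\p(\C_{w,w'}^*)\simeq\bigoplus_{a,b\ge0}\HH_{a,b}^*\otimes M_1(w-a)\otimes M_2(w'-b).
\]

\medskip
\noindent(3) \emph{Hartogs hypersurfaces.} Let $\varrho$ be any defining function of $\tilde N\subset\tilde Y$, where $\tilde Y$ carries a holomorphic volume form of degree $m+2$. Put $\tilde X=\tilde Y\times V''$ and $\rho=\varrho+q''$. A Bochner chart of $\varrho$, multiplied by the identity of $V''$, is a Bochner chart of $\rho$ whose remainder does not involve $Z''$. So $\rho$ is harmonic, and the unimodular normalization gives
\[
\brho=|\det h_\varrho|^{-1/(n+2)}\varrho .
\]
If $\varrho$ solves the Monge--Amp\`ere equation $|\det h_\varrho|=1$, then $\brho=\varrho$ and we recover Fefferman's ambient metric.

\medskip
\noindent(4) \emph{The role of the submanifold.} Without $Y$ only the full Laplacian $\Box=\Box'+\Box''$ is covariant. If $q^kg$ has degree $(w,w')$, then
\[
\Box(q^kg)\equiv k(n+1+w+w'-k)\,q^{k-1}g\pmod{q^k}.
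\]
For a defining function the factor vanishes at $k=n+3$, which is the order of Fefferman's ambiguity. The eigenvalues in \eqref{eq:fischer}, which take the place of this factor, are always positive.

\appendix
\section{The Fischer decomposition}
\label{app}

Let $r\ge1$, and let $\HH_{a,b}$ be the space of polynomials of bidegree $(a,b)$ in $(z'',\bar z'')$ annihilated by $\Box''$. Fischer's theorem \cite{Fi} gives
\[
\C[z'',\bar z'']=\bigoplus_{k,a,b\ge0}(q'')^k\,\HH_{a,b}.
\]
The signature plays no role, as the signs $\epsilon_i$ can be absorbed into the variables $\bar z^i$. The commutator $[\Box'',q'']$ is $r$ plus the total degree. Hence
\begin{equation}\label{eq:fischer}
\Box''\bigl(q''\cdot(q'')^kH\bigr)=(k+1)(k+r+a+b)\,(q'')^kH\qquad(H\in\HH_{a,b}).
\end{equation}
For $r=1$ the space $\HH_{a,b}$ is nonzero only if $ab=0$. For $r\ge2$ it is always nonzero.

\begin{thebibliography}{99}
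\small
\bibitem{BEG} T. N. Bailey, M. G. Eastwood, C. R. Graham, \emph{Invariant theory for conformal and CR geometry}, Ann. of Math. 139 (1994), 491--552.
\bibitem{Bo} S. Bochner, \emph{Curvature in Hermitian metric}, Bull. Amer. Math. Soc. 53 (1947), 179--195.
\bibitem{Ca} A. \v{C}ap, \emph{Parabolic geometries, CR-tractors, and the Fefferman construction}, Differential Geom. Appl. 17 (2002), 123--138.
\bibitem{CGK} J. S. Case, C. R. Graham, T.-M. Kuo, \emph{Extrinsic GJMS operators for submanifolds}, arXiv:2306.11294.
\bibitem{CM} S. S. Chern, J. K. Moser, \emph{Real hypersurfaces in complex manifolds}, Acta Math. 133 (1974), 219--271.
\bibitem{CG} S. N. Curry, A. R. Gover, \emph{CR embedded submanifolds of CR manifolds}, Mem. Amer. Math. Soc. 258 (2019); arXiv:1511.07928.
\bibitem{F76} C. Fefferman, \emph{Monge--Amp\`ere equations, the Bergman kernel, and geometry of pseudoconvex domains}, Ann. of Math. 103 (1976), 395--416.
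\bibitem{F79} C. Fefferman, \emph{Parabolic invariant theory in complex analysis}, Adv. Math. 31 (1979), 131--262.
\bibitem{FG} C. Fefferman, C. R. Graham, \emph{The Ambient Metric}, Ann. of Math. Stud. 178, Princeton Univ. Press, 2012.
\bibitem{Fi} E. Fischer, \emph{\"Uber die Differentiationsprozesse der Algebra}, J. Reine Angew. Math. 148 (1918), 1--78.
\bibitem{FW} J. Frahm, C. Weiske, \emph{Symmetry breaking operators for real reductive groups of rank one}, arXiv:1812.00697.
\bibitem{GG} A. R. Gover, C. R. Graham, \emph{CR invariant powers of the sub-Laplacian}, J. Reine Angew. Math. 583 (2005), 1--27.
\bibitem{GH} A. R. Gover, K. Hirachi, \emph{Conformally invariant powers of the Laplacian: a complete nonexistence theorem}, J. Amer. Math. Soc. 17 (2004), 389--405.
\bibitem{GP} A. R. Gover, L. J. Peterson, \emph{Conformal boundary operators, T-curvatures, and conformal fractional Laplacians of odd order}, arXiv:1802.08366.
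\bibitem{Gr} C. R. Graham, \emph{Conformally invariant powers of the Laplacian, II: nonexistence}, J. London Math. Soc. 46 (1992), 566--576.
\bibitem{GJMS} C. R. Graham, R. Jenne, L. J. Mason, G. A. J. Sparling, \emph{Conformally invariant powers of the Laplacian, I: existence}, J. London Math. Soc. 46 (1992), 557--565.
\bibitem{Hi} K. Hirachi, \emph{Construction of boundary invariants and the logarithmic singularity of the Bergman kernel}, Ann. of Math. 151 (2000), 151--191.
\bibitem{Ju} A. Juhl, \emph{Families of Conformally Covariant Differential Operators, Q-Curvature and Holography}, Progr. Math. 275, Birkh\"auser, 2009.
\bibitem{JO} A. Juhl, B. \O rsted, \emph{Residue families, singular Yamabe problems and extrinsic conformal Laplacians}, arXiv:2101.09027.
\bibitem{KOSS} T. Kobayashi, B. \O rsted, P. Somberg, V. Sou\v{c}ek, \emph{Branching laws for Verma modules and applications in parabolic geometry. I}, Adv. Math. 285 (2015), 1796--1852.
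\bibitem{KP} T. Kobayashi, M. Pevzner, \emph{Differential symmetry breaking operators, I and II}, arXiv:1301.2111.
\bibitem{KS} L. K\v{r}i\v{z}ka, P. Somberg, \emph{Algebraic analysis on scalar generalized Verma modules of Heisenberg parabolic type I.: $A_n$-series}, arXiv preprint, February 2015.
\bibitem{Ma} T. Marugame, \emph{Ambient and Poincar\'e metrics for CR $3$-manifolds associated with the self-dual Einstein ACH metric}, arXiv:2608.29148.
\bibitem{Sh} H. S. Shapiro, \emph{An algebraic theorem of E. Fischer, and the holomorphic Goursat problem}, Bull. London Math. Soc. 21 (1989), 513--537.
\bibitem{We} S. M. Webster, \emph{On the reflection principle in several complex variables}, Proc. Amer. Math. Soc. 71 (1978), 26--28.
\end{thebibliography}

\end{document}
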